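\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gscr}{\mathcal{G}}
\newcommand{\Sscr}{\mathcal{S}}

\title{Co-clustering of Nonsmooth Graphons by Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Choi's theorem that every co-clustering of a bipartite graph sampled from an arbitrary graphon is matched by a co-clustering of the row and column populations. The sampled vertices are replaced one at a time by population averages, and each replacement is justified by Jensen's inequality. No support functions, Rademacher complexities or spectral expansions are needed. For $K$ clusters the resulting error is $O_P(\sqrt{K/n})$, compared with $O_P(K\sqrt{(\log n)/n})$ in the original statement. The accompanying risk bound for degree-corrected and dot product models follows as a corollary.
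\end{abstract}

\section{Introduction}

Co-clustering summarizes a binary matrix by grouping its rows and columns and reporting the density of each block. When the rows and columns are samples from larger populations, one would like the summary to describe those populations as well. The difficulty is that the groups are chosen from exponentially many candidates after the data are seen, and that the populations may have no true groups to recover.

Choi \cite[Theorem 1]{choi} showed that the summary does generalize, with no assumption on the generating graphon. Simultaneously for all co-clusterings of the sample, there are co-clusterings of the populations with nearly the same group sizes and block sums. The error is of order $n^{-1/2}$, up to a logarithm and a factor depending on the number of groups.

We give an elementary proof of this theorem. It rests on one observation. Suppose an adversary labels the sample so as to be as far as possible from every clustering of the population. If all sample points but one are held fixed, then the adversary's best label for the remaining point is a function of that point, and such a function is itself a clustering of the population. The contribution of the point is therefore a population quantity plus centered noise. By convexity, this noise can be exchanged for noise that does not involve the labels. After $n$ exchanges, only an average of independent centered vectors remains.

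Section \ref{sec:related} reviews earlier work. Section \ref{sec:main} sets up the problem and states the theorem, and Section \ref{sec:models} applies it to other latent variable models. The complete proof of the main theorem is in Section \ref{sec:proof}. The application is proven in the Appendix.

\section{Related Works}\label{sec:related}

The papers \cite{choi} and \cite{cw} are closest to this one. Choi and Wolfe \cite{cw} introduced the problem and obtained the rate $n^{-1/4}$. Choi \cite{choi} reached $n^{-1/2}$ by encoding clusterings as vectors in a Hilbert space and comparing the convex hulls of the sample and population vectors. The comparison passes to support functions, and bounds their difference by symmetrization, a contraction argument from \cite{bdl}, and McDiarmid's inequality. The convex hull is then removed using Carath\'eodory's theorem, finite covers, and a truncated singular value decomposition of the graphon. We keep Choi's encoding and his separation of edge noise from vertex sampling, and replace the rest.

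Passing to support functions is also the classical route to laws of large numbers for random sets \cite{av}. Bender and Krauthgamer \cite{bk} have recently used a similar route to obtain the rate $n^{-1/2}$ for Max-Cut. They match fractional cuts of a sample with those of the whole graph by a minimax theorem, a ghost sample, and contraction.

Choi's proof can be shortened by quoting two general results. Uhl's form of Lyapunov's theorem \cite{uhl} removes the convex hull, and Maurer's vector contraction inequality \cite{maurer} bounds the Rademacher complexity. This would also give the rate $\sqrt{K/n}$, so our contribution is the proof rather than the rate. The shortened argument still needs duality, symmetrization of an empirical process, and the contraction inequality, whose proof in \cite{maurer} combines an induction with Khintchine's inequality. Here a single induction, with the one-line step \eqref{eq:jensen}, does the work of all three.

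Several of our devices are borrowed. Replacing summands one at a time goes back to Lindeberg, and is how contraction inequalities are usually proven \cite{lt,mz,maurer}. The use of a separate random sign for each label follows \cite{maurer}. Lemma \ref{le:noise} is the usual cut norm estimate for a random matrix. Lemma \ref{le:convex} is a known fact of Lyapunov--Uhl type, which we prove by the standard device of interlacing along Rademacher functions.

\section{Co-clustering of nonsmooth graphons}\label{sec:main}

We use the model and notation of \cite{choi}. All maps are taken to be Borel measurable. Unless stated otherwise, $\|\cdot\|$ is the Euclidean norm for vectors and the Frobenius norm for matrices.

\subsection{Problem Formulation}

\paragraph{Data generating process} The observation is a matrix $A\in\{0,1\}^{m\times n}$ with the following law.

\begin{definition}[Bipartite Graphon]\label{def:graphon}
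Fix $\omega:[0,1]^2\to[0,1]$. Draw $x_1,\ldots,x_m,y_1,\ldots,y_n$ independently and uniformly from $[0,1]$, and put $W_{ij}=\omega(x_i,y_j)$. Given these draws, the entries $A_{ij}$ are independent Bernoulli variables with means $W_{ij}$.
\end{definition}

\paragraph{Co-clustering} A co-clustering is a pair of label vectors $S\in[K]^m$ and $T\in[K]^n$. The vectors $\pi_S,\pi_T\in\R^K$ record the fraction of rows and of columns carrying each label. For any $m\times n$ matrix $M$, the block sums are
\[
[\Phi_M(S,T)]_{st}=\frac1{mn}\sum_{i:S_i=s}\ \sum_{j:T_j=t}M_{ij},\qquad s,t\in[K].
\]

\paragraph{Population co-blockmodel} The row and column populations are clustered by maps $\sigma,\tau:[0,1]\to[K]$. The vectors $\pi_\sigma,\pi_\tau\in\R^K$ record the Lebesgue measures of the clusters. The block sums become
\begin{align*}
[\Phi_\omega(S,\tau)]_{st}&=\frac1m\sum_{i:S_i=s}\int_{\{\tau=t\}}\omega(x_i,y)\,dy,\\
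[\Phi_\omega(\sigma,\tau)]_{st}&=\int_{\{\sigma=s\}}\int_{\{\tau=t\}}\omega(x,y)\,dy\,dx.
\end{align*}

\subsection{Approximation Result for Co-clustering}

\begin{theorem}\label{th:main}
Let $A$ follow Definition \ref{def:graphon} with $m/n$ fixed, and let $K\geq1$ be arbitrary, possibly growing with $n$.
\begin{enumerate}
\item To each $T\in[K]^n$ one can assign $\tau_T:[0,1]\to[K]$ so that
\begin{equation}\label{eq:cols}
\max_{S,T}\Big\{\|\Phi_A(S,T)-\Phi_\omega(S,\tau_T)\|+\|\pi_T-\pi_{\tau_T}\|\Big\}=O_P\big(\sqrt{K/n}\big).
\end{equation}
\item To each $S\in[K]^m$ one can assign $\sigma_S:[0,1]\to[K]$ so that
\begin{equation}\label{eq:rows}
\sup_{S,\tau}\Big\{\|\Phi_\omega(S,\tau)-\Phi_\omega(\sigma_S,\tau)\|+\|\pi_S-\pi_{\sigma_S}\|\Big\}=O_P\big(\sqrt{K/m}\big),
\end{equation}
where $\tau$ ranges over all maps $[0,1]\to[K]$.
\item These assignments satisfy
\begin{equation}\label{eq:both}
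\max_{S,T}\Big\{\|\Phi_A(S,T)-\Phi_\omega(\sigma_S,\tau_T)\|+\|\pi_S-\pi_{\sigma_S}\|+\|\pi_T-\pi_{\tau_T}\|\Big\}=O_P\big(\sqrt{K/n}\big).
\end{equation}
\end{enumerate}
The implied constants depend only on $m/n$.
\end{theorem}

\paragraph{Remarks for Theorem \ref{th:main}}
Theorem 1 of \cite{choi} makes the same three assertions for $K\leq n^{1/2}$, with $K^2\log n$ or $K^2\log m$ in place of $K$. It is therefore contained in Theorem \ref{th:main}. As in \cite{choi}, the maps $\tau_T$ and $\sigma_S$ may depend on $\omega$ and the latent variables, but $\tau_T$ does not depend on $S$, and $\sigma_S$ does not depend on $T$ or $\tau$.

We make no claim that the dependence on $K$ is optimal.

\section{Application of Theorem \ref{th:main} to Bipartite Graph Models}\label{sec:models}

The second theorem of \cite{choi} concerns least squares fitting of models with continuous labels. It follows from the bounds behind Theorem \ref{th:main} by rounding the labels. Nothing in this section is used in Section \ref{sec:proof}.

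\subsection{Models and Risk}

The label space is $\Sscr=[K]\times\{b\in[0,1)^d:\|b\|\leq1\}$. For $\theta\in[0,1]^{K\times K}$, the fitted edge probability is
\[
\omega_\theta\big((k,b),(l,c)\big)=b^\top c\ \theta_{kl}\in[0,1].
\]
This family covers degree-corrected co-blockmodels and random dot product graphs. For $S\in\Sscr^m$, $T\in\Sscr^n$ and $\sigma,\tau:[0,1]\to\Sscr$, the risks are
\begin{align*}
R_A(S,T;\theta)&=\frac1{mn}\sum_{i,j}\big[A_{ij}-\omega_\theta(S_i,T_j)\big]^2,\\
R_\omega(S,\tau;\theta)&=\frac1m\sum_i\int\big[\omega(x_i,y)-\omega_\theta(S_i,\tau(y))\big]^2dy,\\
R_\omega(\sigma,\tau;\theta)&=\iint\big[\omega(x,y)-\omega_\theta(\sigma(x),\tau(y))\big]^2dx\,dy.
\end{align*}
For $(k,c)\in[K]\times[0,1)^d$, let $\Psi_T(k,c)$ be the fraction of indices $j$ with $T_j\leq(k,c)$ entrywise, and let $\Psi_\tau(k,c)$ be the measure of $\{y:\tau(y)\leq(k,c)\}$. Define $\Psi_S$ and $\Psi_\sigma$ likewise. These distribution functions carry the norm $\|\Psi\|^2=\sum_k\int\Psi(k,c)^2\,dc$.

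\subsection{Convergence of the Empirical Risk Function}

\begin{theorem}\label{th:risk}
Let $A$ follow Definition \ref{def:graphon} with $m/n$ fixed, and put $\rho=(K/\sqrt n)^{1/(1+d)}$. There are assignments $T\mapsto\tau_T$ and $S\mapsto\sigma_S$ of maps $[0,1]\to\Sscr$, and random variables $C_1,C_2$ that do not depend on $S,T,\tau,\theta$, for which
\begin{align}
\sup_{S,T,\theta}\Big\{|R_A(S,T;\theta)-R_\omega(S,\tau_T;\theta)-C_1|+\frac{\|\Psi_T-\Psi_{\tau_T}\|^2}{Kd}\Big\}&=O_P(\sqrt d\,\rho),\label{eq:risk1}\\
\sup_{S,\tau,\theta}\Big\{|R_\omega(S,\tau;\theta)-R_\omega(\sigma_S,\tau;\theta)-C_2|+\frac{\|\Psi_S-\Psi_{\sigma_S}\|^2}{Kd}\Big\}&=O_P(\sqrt d\,\rho).\label{eq:risk2}
\end{align}
Hence $R_A(S,T;\theta)-R_\omega(\sigma_S,\tau_T;\theta)-C_1-C_2=O_P(\sqrt d\,\rho)$ uniformly in $S,T,\theta$.
\end{theorem}

\paragraph{Remarks for Theorem \ref{th:risk}}
Theorem 2 of \cite{choi} has $K^2\log n$ in place of $K$ in the definition of $\rho$. The idea of rounding to a blockmodel is taken from there.

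\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We first fix notation and outline the argument. We then state four lemmas, deduce the theorem, and prove the lemmas.

\subsection{Proof Sketch}\label{sec:sketch}

Rows and columns can be treated in one setting. Let $\HH$ be a separable real Hilbert space, and let $g:[0,1]\to\HH$ satisfy $\|g(y)\|^2\leq2$ for all $y$. In the application, $g(y)$ is the column of $\omega$ at $y$, with an extra coordinate equal to $1$ that keeps track of cluster sizes.

Give $\HH^K$ the norm $\|u\|^2=\sum_k\|u_k\|^2$. Let $v_k(y)\in\HH^K$ have $g(y)$ in block $k$ and zero in the other blocks. Clusterings of the sample and of the population are encoded by
\[
G_T=\frac1n\sum_{j=1}^nv_{T_j}(y_j),\qquad G_\tau=\int_0^1v_{\tau(y)}(y)\,dy.
\]
Let $\Gscr$ be the set of all $G_\tau$, and let $F(u)=\inf_{G\in\Gscr}\|u-G\|$ be the distance to $\Gscr$. There are two steps.
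\begin{itemize}
\item[S1:] Replace $A$ by $W$, using Hoeffding's inequality.
\item[S2:] Show that $\max_TF(G_T)$ is small. The $j$th summand of $G_T$ is chosen from the set $\{v_1(y_j),\ldots,v_K(y_j)\}$. We exchange this set for a randomly shifted copy $\Gscr+\xi_j$ of $\Gscr$, and show that the expected maximum cannot decrease. Once all $n$ sets are exchanged, every choice of summands has its average within $\|n^{-1}\sum_j\xi_j\|$ of $\Gscr$.
\end{itemize}
The shifts are copies of
\begin{equation}\label{eq:xi}
\xi=2\sum_{k=1}^K\epsilon_kv_k(y),
\end{equation}
where $y$ is uniform on $[0,1]$ and $\epsilon_1,\ldots,\epsilon_K$ are uniform signs, all independent. Note that $\E\xi=0$ and $\|\xi\|^2=4K\|g(y)\|^2\leq8K$.

\subsection{Intermediate Results for Proof of Theorem \ref{th:main}}

Lemmas \ref{le:noise} and \ref{le:extend} are steps S1 and S2.

\begin{lemma}\label{le:noise}
With probability at least $1-e^{-(m+n)}$,
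\[
\max_{S,T}\|\Phi_A(S,T)-\Phi_W(S,T)\|\leq\sqrt{1/m+1/n}.
\]
\end{lemma}

\begin{lemma}\label{le:extend}
In the setting of Section \ref{sec:sketch}, one can choose maps $\tau_T$, depending on $T$ and the sample, such that $\E\max_T\|G_T-G_{\tau_T}\|\leq4\sqrt{K/n}$.
\end{lemma}

The proof of Lemma \ref{le:extend} uses two facts. The first supplies convexity, and the second performs a single exchange.

\begin{lemma}\label{le:convex}
The closure of $\Gscr$ is convex. Hence $F$ is convex and $1$-Lipschitz.
\end{lemma}

\begin{lemma}\label{le:swap}
Let $y$ and $\xi$ be as in \eqref{eq:xi}. For every convex Lipschitz $f:\HH^K\to\R$ there is $G\in\Gscr$ with
\[
\E\max_kf(v_k(y))\leq\E f(G+\xi).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:mainproof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For \eqref{eq:cols}, condition on $x_1,\ldots,x_m$. Take $\HH=\R^m\times\R$, where $\R^m$ has the norm $\|h\|^2=m^{-1}\sum_ih(i)^2$, and take
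\[
g(y)=\big((\omega(x_i,y))_{i\in[m]},\,1\big).
\]
Block $t$ of $G_T-G_\tau$ has the form $(h_t,\pi_T(t)-\pi_\tau(t))$, and for every $S$,
\[
[\Phi_W(S,T)-\Phi_\omega(S,\tau)]_{st}=\frac1m\sum_{i:S_i=s}h_t(i).
\]
Column $t$ of this matrix thus has $\ell_1$ norm at most $m^{-1}\sum_i|h_t(i)|\leq\|h_t\|$, which also bounds its Euclidean norm. Squaring and summing over $t$ gives
\[
\|\Phi_W(S,T)-\Phi_\omega(S,\tau)\|^2+\|\pi_T-\pi_\tau\|^2\leq\|G_T-G_\tau\|^2.
\]
The bound in Lemma \ref{le:extend} does not depend on the $x_i$, so it holds unconditionally. Markov's inequality and Lemma \ref{le:noise} now give \eqref{eq:cols}.

For \eqref{eq:rows}, use the sample $x_1,\ldots,x_m$ in place of $y_1,\ldots,y_n$, with $\HH=L^2[0,1]\times\R$ and $g(x)=(\omega(x,\cdot),1)$. Block $s$ of $G_S-G_\sigma$ has the form $(h_s,\pi_S(s)-\pi_\sigma(s))$, and for every $\tau$, by Fubini's theorem,
\[
[\Phi_\omega(S,\tau)-\Phi_\omega(\sigma,\tau)]_{st}=\int_{\{\tau=t\}}h_s(y)\,dy.
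\]
Row $s$ of this matrix has $\ell_1$ norm at most $\int|h_s|\leq\|h_s\|$, so
\[
\|\Phi_\omega(S,\tau)-\Phi_\omega(\sigma,\tau)\|^2+\|\pi_S-\pi_\sigma\|^2\leq\|G_S-G_\sigma\|^2.
\]
Lemma \ref{le:extend} and Markov's inequality give \eqref{eq:rows}.

Finally, \eqref{eq:both} follows by adding \eqref{eq:cols} to \eqref{eq:rows} with $\tau=\tau_T$.
\end{proof}

\subsection{Proof of Lemmas \ref{le:noise} -- \ref{le:swap}}

\begin{proof}[Proof of Lemma \ref{le:noise}]
Put $\delta=\sqrt{1/m+1/n}$, and fix $a\in\{\pm1\}^m$ and $b\in\{\pm1\}^n$. Given $W$, the quantity $a^\top(A-W)b/(mn)$ is a sum of $mn$ independent centered terms, each confined to an interval of length $1/(mn)$. By Hoeffding's inequality \cite{hoeffding}, it exceeds $\delta$ with probability at most $e^{-2mn\delta^2}=e^{-2(m+n)}$. So with probability at least $1-e^{-(m+n)}$, it is at most $\delta$ for all $2^{m+n}$ pairs $(a,b)$.

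On this event, let $\Delta=\Phi_A(S,T)-\Phi_W(S,T)$ and $\alpha,\beta\in\{\pm1\}^K$. Taking $a_i=\pm\alpha_{S_i}$ and $b_j=\beta_{T_j}$ shows that $|\alpha^\top\Delta\beta|\leq\delta$. The average of $(\alpha^\top\Delta\beta)^2$ over all $\alpha,\beta$ is $\|\Delta\|^2$, so $\|\Delta\|\leq\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:extend}]
Let $(y_j,\xi_j)$, $j\in[n]$, be independent copies of $(y,\xi)$. For $0\leq r\leq n$, define
\[
Z_r=\sup F\Big(\frac{u_1+\cdots+u_n}{n}\Big),
\]
where $u_j$ ranges over $\Gscr+\xi_j$ for $j\leq r$, and over $\{v_1(y_j),\ldots,v_K(y_j)\}$ for $j>r$. This is a Lipschitz function of the bounded vectors $g(y_j)$ and $\xi_j$, so it is a bounded random variable.

Fix $r\geq1$ and condition on all $(y_j,\xi_j)$ with $j\neq r$. Let $f(u)$ be the same supremum with $u_r$ held equal to $u$. Then
\[
Z_{r-1}=\max_kf(v_k(y_r)),\qquad Z_r=\sup_{G\in\Gscr}f(G+\xi_r).
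\]
The function $f$ does not depend on $(y_r,\xi_r)$. By Lemma \ref{le:convex} it is a supremum of convex $(1/n)$-Lipschitz functions, so it is convex and Lipschitz. Lemma \ref{le:swap} shows that the conditional mean of $Z_{r-1}$ is at most that of $Z_r$. Hence $\E Z_0\leq\E Z_1\leq\cdots\leq\E Z_n$.

At one end, $Z_0=\max_TF(G_T)$. At the other, $F$ is $1$-Lipschitz and vanishes on averages of points of $\Gscr$, so $Z_n\leq\|n^{-1}\sum_j\xi_j\|$. As the $\xi_j$ are independent and centered,
\[
\E\max_TF(G_T)\leq\Big(\E\Big\|\frac1n\sum_j\xi_j\Big\|^2\Big)^{1/2}=\Big(\frac{\E\|\xi\|^2}{n}\Big)^{1/2}\leq\sqrt{8K/n}.
\]
It remains to pick $\tau_T$ with $\|G_T-G_{\tau_T}\|<F(G_T)+n^{-1/2}$, and to note that $\sqrt8+1<4$.\footnote{The choice can be made measurably. Every clustering agrees with a dyadic step function outside a set of arbitrarily small measure, so the vectors $G_\tau$ of these countably many step functions are dense in $\Gscr$. Enumerate them once, and take the first that satisfies the inequality. This rule is also measurable in the $x_i$ when $g$ depends on them as in Section \ref{sec:mainproof}.}
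\end{proof}

\begin{proof}[Proof of Lemma \ref{le:convex}]
Let $\chi_\ell:[0,1]\to\{\pm1\}$ alternate in sign on consecutive intervals of length $2^{-\ell}$. The functions $\chi_1,\chi_2,\ldots$ are orthonormal. Given $\tau$ and $\tau'$, let $\tau_\ell$ equal $\tau$ where $\chi_\ell=1$ and $\tau'$ elsewhere. With $h(y)=\frac12\big(v_{\tau(y)}(y)-v_{\tau'(y)}(y)\big)$,
\[
G_{\tau_\ell}=\frac{G_\tau+G_{\tau'}}2+\int_0^1\chi_\ell(y)h(y)\,dy.
\]
Bessel's inequality, applied to each coordinate of $h$ in an orthonormal basis, gives $\sum_\ell\|\int\chi_\ell h\|^2\leq\int\|h\|^2<\infty$. So $G_{\tau_\ell}\to(G_\tau+G_{\tau'})/2$. The closure of $\Gscr$ therefore contains the midpoint of any two of its points, and is convex. The distance to a convex set is convex and $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:swap}]
Let $\tau(y)$ be the smallest $k$ maximizing $f(v_k(y))$. Put $V=v_{\tau(y)}(y)$ and $G=\E V=G_\tau\in\Gscr$. The quantity to be bounded is $\E f(V)$, and
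\begin{equation}\label{eq:jensen}
\E f(V)\leq\frac{\E f(G+2V)+f(-G)}2\leq\E\,\frac{f(G+2V)+f(G-2V)}2\leq\E f(G+\xi).
\end{equation}
Each step is Jensen's inequality. The first holds because $V$ is the midpoint of $G+2V$ and $-G$. The second holds because $-G=\E(G-2V)$. For the third, fix $y$ and the sign $\epsilon_{\tau(y)}$. Averaging over the other signs turns $\xi$ into $2\epsilon_{\tau(y)}V$, which for fixed $y$ equals $2V$ or $-2V$ with equal probability.
\end{proof}

\appendix

\section{Proof of Theorem \ref{th:risk}}

\subsection*{Preliminaries}

Write $\|\cdot\|_1$ for the entrywise $\ell_1$ norm, and consider Theorem \ref{th:main} with $J$ labels. Summing the column bounds of Section \ref{sec:mainproof} and applying Cauchy--Schwarz gives
\[
\|\Phi_W(S,T)-\Phi_\omega(S,\tau)\|_1+\|\pi_T-\pi_\tau\|_1\leq\sqrt{2J}\,\|G_T-G_\tau\|.
\]
The row bounds give the analogous inequality for $G_S-G_\sigma$. Also $\|\Delta\|_1\leq J\|\Delta\|$ for any $J\times J$ matrix $\Delta$. By Lemmas \ref{le:noise} and \ref{le:extend}, it follows that
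\begin{equation}\label{eq:l1}
\text{\eqref{eq:cols} and \eqref{eq:rows} hold in the norm $\|\cdot\|_1$ with right side $O_P(J/\sqrt n)$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:risk}]
Set
\[
C_1=\frac1{mn}\sum_{i,j}A_{ij}^2-\frac1m\sum_i\int\omega(x_i,y)^2dy,\qquad
C_2=\frac1m\sum_i\int\omega(x_i,y)^2dy-\iint\omega^2.
\]
The left sides of \eqref{eq:risk1} and \eqref{eq:risk2} are at most $3$, so we may assume $\rho\leq1$. Let $L=\lfloor1/\rho\rfloor$, so that $1/L\leq2\rho$. Use a bar to denote rounding each continuous coordinate of a label down to a multiple of $1/L$. The rounded labels form a subset of $\Sscr$ of size $J\leq KL^d$, and $J/\sqrt n\leq\rho$. Apply \eqref{eq:l1} to this label set, and define $\tau_T=\tau_{\bar T}$ and $\sigma_S=\sigma_{\bar S}$.

Rounding moves the vector part of a label by at most $\sqrt d/L$. It therefore changes $\omega_\theta$ by at most $2\sqrt d/L$, and each risk by at most $4\sqrt d/L\leq8\sqrt d\,\rho$. So in the risk terms we may replace $S,T,\tau$ by $\bar S,\bar T,\bar\tau$. For rounded labels, expanding the square gives
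\[
R_A(\bar S,\bar T;\theta)=\frac1{mn}\sum_{i,j}A_{ij}^2-2\sum_{s,t}\omega_\theta(s,t)[\Phi_A(\bar S,\bar T)]_{st}+\sum_{s,t}\omega_\theta(s,t)^2\pi_{\bar S}(s)\pi_{\bar T}(t),
\]
and the two population risks expand in the same way. Since $0\leq\omega_\theta\leq1$,
\begin{align*}
&|R_A(\bar S,\bar T;\theta)-R_\omega(\bar S,\tau_T;\theta)-C_1|
\leq2\|\Phi_A(\bar S,\bar T)-\Phi_\omega(\bar S,\tau_T)\|_1+\|\pi_{\bar T}-\pi_{\tau_T}\|_1,\\
&|R_\omega(\bar S,\bar\tau;\theta)-R_\omega(\sigma_S,\bar\tau;\theta)-C_2|
\leq2\|\Phi_\omega(\bar S,\bar\tau)-\Phi_\omega(\sigma_S,\bar\tau)\|_1+\|\pi_{\bar S}-\pi_{\sigma_S}\|_1.
\end{align*}
By \eqref{eq:l1}, both are $O_P(\rho)$ uniformly.

For the distribution functions, the indicators $1\{b\leq c\}$ and $1\{\bar b\leq c\}$ differ on a set of $c$ of volume at most $d/L$. Thus $\sum_k\int|\Psi_T-\Psi_{\bar T}|\,dc\leq Kd/L$. Also $|\Psi_{\bar T}-\Psi_{\tau_T}|\leq\|\pi_{\bar T}-\pi_{\tau_T}\|_1$ pointwise. Since $|\Psi_T-\Psi_{\tau_T}|\leq1$,
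\[
\frac{\|\Psi_T-\Psi_{\tau_T}\|^2}{Kd}\leq\frac1{Kd}\sum_k\int|\Psi_T-\Psi_{\tau_T}|\,dc\leq\frac1L+\|\pi_{\bar T}-\pi_{\tau_T}\|_1=O_P(\rho)
\]
uniformly in $T$. The same argument applies to $S$, which proves \eqref{eq:risk1} and \eqref{eq:risk2}. Adding them with $\tau=\tau_T$ gives the last assertion.
\end{proof}

\end{document}
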